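\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\T{{\mathcal T}}
\def\G{{\mathcal G}}
\def\L{{\mathcal L}}
\def\Y{{\mathcal Y}}
\def\eps{\varepsilon}

\title{A converse to the geometric Pitman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the finite root systems and the nondegenerate L\'evy processes for which the geometric Pitman transform is a Markov process: the root system must be crystallographic, and the process must be an isotropic Brownian motion with drift. Thus Pitman's theorem for noncrystallographic Coxeter groups does not extend to positive temperature, and the Markov property of the O'Connell--Yor polymer fails in every non-Brownian L\'evy environment.
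\end{abstract}

\section{Introduction}

Let $X(t)$, $t\ge0$, be a real L\'evy process, and consider
\begin{equation}\label{my}
Y(t)=-X(t)+\log\int_0^t e^{2X(s)}\,ds,\qquad t>0.
\end{equation}
The pair $(X,Y)$ is always Markov. Matsumoto and Yor \cite{my} discovered that, when $X$ is a Brownian motion with drift, $Y$ is Markov on its own. This is a positive-temperature, or geometric, form of Pitman's $2M-X$ theorem \cite{pitman,rp}.

Both results have versions in higher rank. To a finite root system one attaches a Pitman transform $\mathcal P$, built from running minima, and a geometric Pitman transform $\T$, in which the minima are replaced by logarithms of exponential integrals. We recall the definition of $\T$ in Section~\ref{s:def}. The following is known.

\begin{theorem}\label{known}
Let $B$ be a standard Brownian motion in the span of a finite root system $R$.
\begin{enumerate}
\item[(1)] For every $R$, the process $\mathcal PB$ is a Brownian motion conditioned to stay in a Weyl chamber \cite{bbo} (see \cite{bj,oy2} for type $A$).
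\item[(2)] If $R$ is crystallographic and $X(t)=B(t)+\nu t$, then $\T X$ is a diffusion. Up to a translation, its generator is a Doob transform of the quantum Toda Hamiltonian. This is due to O'Connell \cite{oc} in type $A$ and to Chhaibi \cite{ch} in general.
\end{enumerate}
\end{theorem}

This leaves two questions open. The first is whether (2) holds, as (1) does, for the dihedral groups and for $H_3$ and $H_4$. Biane, Bougerol and O'Connell \cite{bbo09} constructed continuous crystals for these groups, but their geometric lifting requires a Lie group. On the other hand, the definition of $\T$ uses no Lie group, and a candidate diffusion exists for any root system \cite{boc}.

The second question is whether Brownian motion can be replaced by another L\'evy process. In type $A$ this asks which environments preserve the Markov structure of the semi-discrete polymer of \cite{oy1}. Rogers \cite{rogers} found the one-dimensional diffusions for which $2M-X$ is Markov. The closest result that we know at positive temperature is that of Herent \cite{herent}, who characterized generalized inverse Gaussian steps, in a family of random walks on triangular $2\times2$ matrices, by the Rogers--Pitman criterion \cite{rp}. That criterion is sufficient for the Markov property, but it is not necessary in general.

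We show below that both questions have a negative answer. We assume nothing beyond the Markov property itself. In particular we do not assume an intertwining relation, time homogeneity or the existence of moments.

\section{Geometric Pitman transforms}\label{s:def}

Let $V$ be a Euclidean space of dimension $r$. For $\alpha\ne0$ write $\alpha(x)=(\alpha,x)$, $\alpha^\vee=2\alpha/(\alpha,\alpha)$ and $s_\alpha x=x-\alpha(x)\alpha^\vee$. As in \cite{hum}, a root system is a finite spanning set $R\subset V\setminus\{0\}$ such that $s_\alpha R=R$ and $R\cap\R\alpha=\{\pm\alpha\}$ for $\alpha\in R$. It is \emph{crystallographic} if all the numbers $\alpha(\beta^\vee)$, $\alpha,\beta\in R$, are integers. It suffices to check this for simple roots. We take $R$ to be irreducible.

Fix simple roots $\alpha_1,\ldots,\alpha_r$, with reflections $s_1,\ldots,s_r$, and define $\rho\in V$ by $\alpha_i(\rho)=1$ for all $i$. The \emph{height} of a root $\beta$ is $\beta(\rho)$. Fix also a reduced expression $w_0=s_{i_q}\cdots s_{i_1}$ of the longest element, and put $a_j=\alpha_{i_j}$. Every simple root occurs among the $a_j$. The roots $s_{i_1}\cdots s_{i_{j-1}}a_j$, $1\le j\le q$, are exactly the positive roots, and we denote their heights by $m_j>0$.

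For a locally bounded measurable path $\eta:[0,\infty)\to V$, set $\eta_0=\eta$ and, for $t>0$,
\[
\xi_j(t)=\log\int_0^te^{-a_j(\eta_{j-1}(u))}\,du,\qquad
\eta_j(t)=\eta_{j-1}(t)+\xi_j(t)a_j^\vee .
\]
The geometric Pitman transform is $\T\eta=\eta_q$. For crystallographic $R$ it does not depend on the reduced expression \cite{bbo}. Our arguments apply to any choice.

To see that the integrals converge, begin with the zero path, whose iterates we denote by $\eta^0_j$ and $\xi^0_j$. By induction,
\[
\xi_j^0(t)=m_j\log t+\mathrm{const},\qquad
\eta_j^0(t)=(\rho-s_{i_j}\cdots s_{i_1}\rho)\log t+\mathrm{const}.
\]
For a general path we then have $\eta_j-\eta_j^0=\G_j(\eta_{j-1}-\eta^0_{j-1})$, where
\begin{equation}\label{G}
\G_j\psi(t)=\psi(t)+a_j^\vee\log\int_0^1m_ju^{m_j-1}e^{-a_j(\psi(tu))}\,du .
\end{equation}
Consequently
\begin{equation}\label{apriori}
\T\eta-\T0=\G_q\circ\cdots\circ\G_1\eta,\qquad
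|\xi(t)-\xi^0(t)|\le c\sup_{u\le t}|\eta(u)| ,
\end{equation}
where $\xi=(\xi_1,\ldots,\xi_q)$ and $c$ depends only on $R$ and the reduced expression.

Write $Y=\T\eta$. Expressing $\eta_{j-1}$ in terms of $Y$ and $\xi$ gives
\begin{equation}\label{sde}
dY=d\eta+b(Y,\xi)\,dt,\qquad d\xi=v(Y,\xi)\,dt,
\end{equation}
with
\[
v_j(y,\xi)=\exp\Bigl(-a_j(y)+\xi_j+\sum_{l>j}a_j(a_l^\vee)\xi_l\Bigr),\qquad
p_i=\sum_{j:\,i_j=i}v_j,\qquad b=\sum_{i=1}^rp_i\alpha_i^\vee .
\]
The functions $p_i$ are positive and satisfy
\begin{equation}\label{shift}
p_i(y+x,\xi)=e^{-\alpha_i(x)}p_i(y,\xi).
\end{equation}
We abbreviate $p(Y(t),\xi(t))$ to $p(t)$, and similarly for $b$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(1)] Adding a constant $x$ to $\eta$ adds $w_0x$ to $Y$ and does not change $p$.
\item[(2)] Adding $x$ to $\eta$ at time $1$ only adds $x$ to $Y(1)$ and multiplies $p_i(1)$ by $e^{-\alpha_i(x)}$.
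\item[(3)] For $t>0$, the values of $Y$ and $p$ at time $1$ for the path $\eta(t\,\cdot)$ are $Y(t)+c_t$ and $t\,p(t)$, where $c_t$ does not depend on $\eta$.
\item[(4)] If uniformly bounded paths converge almost everywhere on $[0,1]$ and at time $1$, then the corresponding values $Y(1)$ and $p(1)$ converge.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding $x$ to $\eta_{j-1}$ changes $\xi_j$ by the constant $-a_j(x)$, and so adds $s_{i_j}x$ to $\eta_j$. The quantity $v_j=\exp(-a_j(\eta_{j-1})-\xi_j)$ is unchanged. This gives (1). Part (3) follows from the same computation after a change of variables in the integrals. Part (2) is (\ref{shift}). Part (4) follows from (\ref{G}) by bounded convergence and induction on $j$.
\end{proof}

\section{The main result}

Let $X$ be a L\'evy process in $V$, started at $0$, with Gaussian covariance $\Sigma$ and L\'evy measure $\Pi$. We call $X$ \emph{nondegenerate} if $X(1)$ is not concentrated on an affine hyperplane. Equivalently,
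\[
S=\operatorname{range}\Sigma\cup\operatorname{supp}\Pi
\]
spans $V$. Put $Y=\T X$ and $\Y_t=\sigma\{Y(u),0<u\le t\}$, with all $\sigma$-fields completed. We say that $Y$ is \emph{Markov} if, for every $t>0$, the $\sigma$-fields $\Y_t$ and $\sigma\{Y(u),u\ge t\}$ are conditionally independent given $Y(t)$.

\begin{theorem}\label{main}
Let $R$ be an irreducible root system in $V$, and let $X$ be a nondegenerate L\'evy process in $V$. Then $\T X$ is Markov if and only if both of the following hold:
\begin{enumerate}
\item[(1)] $X(t)=\sigma B(t)+\nu t$ for a standard Brownian motion $B$ in $V$, some $\sigma>0$ and some $\nu\in V$;
\item[(2)] $R$ is crystallographic.
\end{enumerate}
\end{theorem}

Sufficiency is Theorem~\ref{known}(2), and our contribution is necessity. In particular, there is no geometric Pitman theorem for $H_3$, for $H_4$, or for $I_2(m)$ with $m=5$ or $m\ge7$. This holds for every reduced expression and every choice of root lengths. Even for a Weyl group with two orbits of roots, the ratio of the lengths must be crystallographic, although $\mathcal P$ does not depend on that ratio.

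We regard (\ref{sde}) as a filtering problem in which $Y$ is observed and $\xi$ is hidden. In Section~\ref{s:drift} we show that no nonzero linear function of the drift $b(t)$ is determined by $Y(t)$, for small $t$. If $Y$ is Markov, this forces $\Sigma$ to be invertible, because otherwise part of the drift could be read off the path. In Section~\ref{s:rev} we compare the estimates of the drift obtained from a short piece of path and from its time reversal. The two pieces have the same endpoints, so the estimates must agree. A jump, or an anisotropy of $\Sigma$, would make them differ. Finally, in Section~\ref{s:small} we linearize $\T$ near time $0$. The spectral density of the resulting Gaussian process records the heights of the roots, and the Markov property forces these to be integers.

Comparing paths with common endpoints is also the idea behind Clark's invariants of reciprocal diffusions \cite{clark}. The last step resembles the theorem of Adler and van Moerbeke \cite{avm}, in which linearizing an exponential Hamiltonian system at a pole singles out Cartan matrices.

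\section{Directed polymers in a L\'evy environment}

Let $L_1,\ldots,L_n$, $n\ge2$, be independent copies of a real L\'evy process $L$. Give an up/right path in $[0,t]\times\{1,\ldots,n\}$ the energy obtained by summing, over the levels $i$, the increment of $L_i$ over the time interval spent at level $i$. Let $Z_k(t)$ be the Lebesgue integral of the exponential of the total energy over $k$-tuples of disjoint paths from the $k$ lowest levels at time $0$ to the $k$ highest levels at time $t$. Put $Z_0=1$ and $H_k=\log(Z_k/Z_{k-1})$.

For a continuous environment, $(H_1,\ldots,H_n)$ is the type $A_{n-1}$ transform of $(L_n,\ldots,L_1)$; see \cite{bbo} and \cite[Section 4]{oc}. The identity extends to c\`adl\`ag environments by bounded convergence. The transform commutes with orthogonal projection onto $\{x:\sum_ix_i=0\}$, and the projected environment is nondegenerate unless $L$ is deterministic. Theorem~\ref{main} therefore gives the following.

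\begin{cor}
The process of gaps $(H_k-H_{k+1})_{1\le k<n}$ is Markov if and only if $L(t)=\sigma B(t)+\nu t$ for a standard real Brownian motion $B$ and some $\sigma\ge0$, $\nu\in\R$.
\end{cor}

\section{The case of rank one}

For $r=1$, Theorem~\ref{main} is a converse to the theorem of Matsumoto and Yor.

\begin{cor}
For a real L\'evy process $X$, the process (\ref{my}) is Markov if and only if $X$ has no jumps.
\end{cor}

Rank one also explains why nondegeneracy is assumed in Theorem~\ref{main}. Let $R$ be arbitrary, let $f$ be a real path, and put $A(t)=\int_0^te^{-f(u)}du$. For $\eta=f\rho$, a change of variables gives $\eta_j(t)=f(t)\rho+\eta_j^0(A(t))$ for each $j$. Since $w_0\rho=-\rho$,
\[
\T(f\rho)=(f+2\log A)\rho+\mathrm{const}.
\]
By \cite{my}, this is Markov when $f$ is a Brownian motion.

\section{The drift is not a function of the position}\label{s:drift}

\begin{prop}\label{hidden}
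Let $X$ be nondegenerate and let $\lambda\in V\setminus\{0\}$. For all sufficiently small $t>0$, the variable $(\lambda,b(t))$ is not almost surely equal to a Borel function of $Y(t)$.
\end{prop}

\begin{proof}
By Lemma~\ref{basic}, a step at the beginning of a path moves $Y$ without affecting the drift, whereas a step at the end affects both. We use this to construct two absolutely continuous perturbations of $X$ which reach the same positions with different drifts.

Choose a basis of $V$ contained in $S$. Let $\Lambda$ be the lattice it generates, and $\Lambda_+$ the set of its nonnegative integer combinations. As $\Lambda_+$ is not contained in a finite union of hyperplanes, there is $g\in\Lambda_+$ such that $0,\alpha_1(g),\ldots,\alpha_r(g)$ are distinct.

\emph{A family of step paths.} For $1/2<\theta_1<\cdots<\theta_r<1$, let
\[
\eta^\theta=g\sum_{l=1}^r1_{[\theta_l,\infty)},\qquad \Phi(\theta)=\T\eta^\theta(1).
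\]
By (\ref{sde}), $\Phi$ is a smooth function of the durations $\tau_l=\theta_{l+1}-\theta_l$, where $\theta_{r+1}=1$, up to and including $\tau=0$. At $\tau=0$,
\[
\frac{\partial\Phi}{\partial\tau_l}=\sum_{i=1}^r\bigl(e^{-l\alpha_i(g)}-1\bigr)p_i^0\alpha_i^\vee ,
\]
where $p^0$ is the value of $p(1)$ for the zero path. These $r$ vectors are independent, by Vandermonde's determinant. So $\Phi$ is a diffeomorphism on some closed ball $K$ of admissible $\theta$. Let $y_0$ be the image of its centre. By Brouwer's theorem there is $\delta>0$ such that every continuous map $K\to V$ within uniform distance $2\delta$ of $\Phi$ covers the ball of radius $\delta$ about $y_0$.

\emph{Two modifications.} On $K$, the values $p_i(1)$ for $\eta^\theta$ are bounded above and bounded away from zero. Put
\[
F_k(\theta)=\sum_i(\lambda,\alpha_i^\vee)e^{-k\alpha_i(g)}p_i(1),\qquad
a=\min\{\alpha_i(g):(\lambda,\alpha_i^\vee)\ne0\}.
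\]
The minimum is attained once and is nonzero. Hence, for $k\ge k_0$, the function $e^{ka}|F_k|$ lies between two positive constants on $K$. It follows that the compact sets $F_{k_0}(K)$ and $F_{k_0+k}(K)$ are disjoint for all large $k$.

The multiples of $g$ return infinitely often to any neighbourhood of $0$ in the torus $V/w_0\Lambda$. We may thus fix such a large $k$, and $x_1,x_2\in\Lambda_+$, with
\[
|kg-w_0(x_2-x_1)|<\delta .
\]
Put $x_1'=(k_0+k)g$ and $x_2'=k_0g$, and consider the paths
\begin{equation}\label{two}
x_d+\eta^\theta+x_d'1_{\{1\}},\qquad d=1,2.
\end{equation}
By Lemma~\ref{basic}, they have $Y(1)=\Phi(\theta)+w_0x_d+x_d'$, and the two translation vectors differ by less than $\delta$. Their values of $(\lambda,b(1))$ are $F_{k_0+k}(\theta)$ and $F_{k_0}(\theta)$, respectively.

\emph{Randomization.} Let $\eps>0$ be small. For $x\in\Lambda_+$ define a random path $\chi^x$ on $\R$ as follows. Write $x$ as a sum of basis vectors, with repetitions. A summand $e\in\operatorname{range}\Sigma$ contributes the ramp $u\mapsto e\min(1,u_+/\eps)$. Any other summand $e$ contributes one jump, at a uniform time in $(0,\eps)$, whose size is drawn from the normalized restriction of $\Pi$ to the $\eps$-ball about $e$. All these choices are independent. Using independent copies, and a c\`adl\`ag path $\omega$ on $[0,1]$, replace (\ref{two}) by
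\begin{equation}\label{pert}
\omega+\chi^{x_d}+\sum_{l=1}^r\chi_l^g(\cdot-\theta_l)+\chi^{x_d'}(\cdot-1+\eps).
\end{equation}
Denote the corresponding values of $Y(1)$ and $(\lambda,b(1))$ by $\Phi_d(\theta)$ and $\Psi_d(\theta)$.

By Lemma~\ref{basic}(4) and compactness of $K$, these converge as $\eps\to0$ to the values for (\ref{two}). The convergence is uniform in $\theta\in K$, in the realizations of the paths $\chi$, and in $\omega$ with $\sup|\omega|<\eps$. Fix $\eps$ so small that, for all such data, $\Psi_1(K)$ and $\Psi_2(K)$ are disjoint, while both $\Phi_1(K)$ and $\Phi_2(K)$ contain the ball $U$ of radius $\delta$ about $y_0+w_0x_2+x_2'$.

Each $\Phi_d$ is Lipschitz on $K$. Indeed, as the paths $\chi$ have bounded variation, (\ref{pert}) is a Lipschitz function of $\theta$ in $L^1[0,1]$. Its values on $[0,1/2]$ and at time $1$ do not depend on $\theta$. On $[1/2,1]$ the vector $\xi$ stays in a compact set by (\ref{apriori}), so Gronwall's lemma applies.

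\emph{Conclusion.} For all small $t$, the L\'evy process $X(t\,\cdot)$ has supremum norm less than $\eps$ on $[0,1]$ with positive probability. Suppose that $(\lambda,b(t))$ is a function of $Y(t)$ for such a $t$. By Lemma~\ref{basic}(3), there is a Borel function $f$ such that
\begin{equation}\label{graph}
(\lambda,b(1))=f(Y(1))
\end{equation}
almost surely for the path $X(t\,\cdot)$.

Take $\omega=X(t\,\cdot)$ in (\ref{pert}), independent of the paths $\chi$. For each $\theta$, the law of (\ref{pert}) is absolutely continuous with respect to that of $\omega$. This follows from the Cameron--Martin theorem for the ramps and the multivariate Mecke formula \cite{lp} for the jumps. By Fubini's theorem there is a realization with $\sup|\omega|<\eps$ for which $\Psi_d=f\circ\Phi_d$ almost everywhere on $K$, for $d=1,2$. A Lipschitz map between spaces of dimension $r$ sends null sets to null sets. Hence $f(y)\in\Psi_1(K)\cap\Psi_2(K)$ for almost every $y\in U$, which is impossible.
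\end{proof}

\begin{cor}\label{invertible}
If $X$ is nondegenerate and $Y$ is Markov, then $\Sigma$ is invertible.
\end{cor}

\begin{proof}
Let $\Sigma\lambda=0$. By the L\'evy--It\^o decomposition, the increment of $(\lambda,X)$ over an interval $(s,u]$ is a measurable function of the jumps of $X$ in that interval. These are also the jumps of $Y$. By (\ref{sde}), the integral of $(\lambda,b)$ over $[s,u]$ is therefore determined by the restriction of $Y$ to $[s,u]$, for $0<s<u$.

The process $b$ is almost surely continuous at a fixed $t>0$. Taking left and right derivatives, we see that $(\lambda,b(t))$ is measurable with respect to both the past and the future of $Y$ at time $t$. It is then conditionally independent of itself given $Y(t)$, and so is a function of $Y(t)$. Proposition~\ref{hidden} gives $\lambda=0$.
\end{proof}

\section{Reversing a short piece of path}\label{s:rev}

Throughout this section we assume that the jumps of $X$ are bounded by $M$, that $\Gamma=\Sigma^{-1}$ exists, and that $Y$ is Markov. The supremum of $|X|$ on a bounded interval then has all exponential moments \cite[Section 25]{sato}. By (\ref{apriori}), the same is true of $|Y|$ and $|\xi|$ on compact subintervals of $(0,\infty)$. From (\ref{sde}),
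\[
E[b(t)\mid\Y_t]=\lim_{h\downarrow0}\frac1hE[Y(t+h)-Y(t)\mid\Y_t]-EX(1)
\]
in $L^1$. Since the coroots $\alpha_i^\vee$ are independent, the Markov property shows that
\begin{equation}\label{filter}
E[p(t)\mid\Y_t]\ \text{ is a function of }Y(t),\qquad t>0 .
\end{equation}

\begin{prop}\label{cov}
Fix $s>0$, and let $C$ be the conditional covariance matrix of $p(s)$ given $\Y_s$.
\begin{enumerate}
\item[(1)] If $\Pi\{x:\alpha_i(x)\ne0\}>0$, then $C_{ii}=0$ almost surely.
\item[(2)] If $\Pi=0$, then almost surely
\[
\sum_jC_{ij}\,\alpha_j\wedge\Gamma\alpha_j^\vee=0,\qquad 1\le i\le r .
\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{An exact identity.} Let $0<\tau<1$, let $Q$ be the law of $X$ on $[0,\tau]$, and let $\omega^c$ be the Gaussian martingale part of the canonical path $\omega$. For $(y,z)\in V\times\R^q$, let $z^\omega$ be the maximal solution of
\[
\dot z^\omega(u)=v(y+\omega(u),z^\omega(u)),\qquad z^\omega(0)=z,
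\]
and put $b^\omega(u)=b(y+\omega(u-),z^\omega(u))$. If this solution exists on $[0,\tau]$, define
\[
D(y,z;\omega)=\exp\Bigl(\int_0^\tau(\Gamma b^\omega,d\omega^c)-\frac12\int_0^\tau(\Gamma b^\omega,b^\omega)\,du\Bigr).
\]
Otherwise put $D=0$, and interpret any product containing $D$ as zero.

Given $X$ up to time $s$, the path $Y(s+\cdot)-Y(s)$ has density $D(Y(s),\xi(s);\cdot)$ with respect to $Q$. To see this, apply Girsanov's theorem to (\ref{sde}), stopped when $(Y,\xi)$ leaves a large ball. Then let the radius tend to infinity, using the fact that $(Y,\xi)$ does not explode.

From now on $y=Y(s)$, and $\pi$ is the conditional law of $\xi(s)$ given $\Y_s$. Put
\[
A_0(\omega)=\int D(y,z;\omega)\,\pi(dz),\qquad
A_1(\omega)=\int D(y,z;\omega)\,p(y,z^\omega(\tau))\,\pi(dz).
\]
By Bayes' formula, as in \cite{ks}, $A_1/A_0$ evaluated at the observed increments is the conditional mean of $p(y,\xi(s+\tau))$ given $\Y_{s+\tau}$. By (\ref{shift}) and (\ref{filter}), there is thus a Borel function $f$ such that $A_1(\omega)=f(y,\omega(\tau))A_0(\omega)$, $P\otimes Q$-almost everywhere.

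The reversal $\hat\omega(u)=\omega(\tau)-\omega((\tau-u)-)$ preserves $Q$ and, almost surely, the endpoint. A hat will indicate evaluation at $\hat\omega$. We obtain
\begin{equation}\label{exact}
(A_1-\hat A_1)\hat A_0-(A_0-\hat A_0)\hat A_1=0\qquad P\otimes Q\text{-almost everywhere.}
\end{equation}

\emph{Expansion as $\tau\to0$.} In case (1), choose a Borel set $J\subset\{\alpha_i\ne0\}$, bounded away from $0$, with $\Pi(J)>0$. Let $Q'$ be $Q$ conditioned on exactly one jump with size in $J$, and put $\eps=\tau^{1/2}$. In case (2), put $Q'=Q$ and $\eps=\tau$. In both cases $Q'$ is invariant under reversal, $dQ'/dQ=O(1/\tau)$, and $\omega^c$ is under $Q'$ a Brownian motion with covariance $\Sigma$, independent of the jumps. Define
\[
I_j(\omega)=\int_0^\tau e^{-\alpha_j(\omega(u-))}\,(\Gamma\alpha_j^\vee,d\omega^c(u)),\qquad1\le j\le r.
\]
We claim that
\begin{equation}\label{claim}
\eps^{-1}C\,(I-\hat I)\longrightarrow0\qquad\text{in $P\otimes Q'$-probability.}
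\end{equation}

For any $\kappa>0$, the contribution of $\{|z|>\kappa\log(1/\tau)\}$ to $A_0+|A_1|$ has $P\otimes Q$-expectation at most
\[
E\bigl[1+|p(Y(s),\xi(s+\tau))|\,;\,|\xi(s)|>\kappa\log(1/\tau)\bigr]=O(\tau^4).
\]
It is therefore $o(\eps)$ in $P\otimes Q'$-probability, and the same holds with hats.

For the remaining values of $z$, we may restrict $y$ to a compact set and $\omega$ to the event $\sup|\omega|\le M+1$, whose probability tends to one. On this event $\sup|\hat\omega|\le2M+2$. The functions $p$, $b$ and $v$ are finite linear combinations of exponentials of linear forms. Put $\ell=\tau^{-1/20}$. If $\kappa$ is small, these functions and their first derivatives are $O(\ell)$ whenever the first argument is bounded and $|z|\le1+\kappa\log(1/\tau)$. In particular, for small $\tau$, the solution $z^\omega$ exists on $[0,\tau]$ and $z^\omega-z=O(\ell\tau)$.

The estimates which follow hold on the above event, in $L^k(Q')$ for every finite $k$. They are uniform in $y$ and $z$, and they also hold for $\hat\omega$. In both cases $\sup|\omega|=O(\eps\tau^{-1/2})$. Using (\ref{shift}) and the Burkholder--Davis--Gundy inequality, and writing $p,b,v$ for the values at $(y,z)$, we find
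\begin{align*}
I_j&=(\Gamma\alpha_j^\vee,\omega^c(\tau))+O(\eps),\\
z^\omega(\tau)&=z+\tau v+O(\ell^2\eps\tau^{1/2}),\\
\log D&=p\cdot I-\tfrac12\tau(\Gamma b,b)+O(\ell^3\eps\tau^{1/2}).
\end{align*}
For the last line, note that replacing $z^\omega(u)$ by $z$ changes $b^\omega$ by $O(\ell^2\tau)$, and hence changes the stochastic integral by $O(\ell^2\tau^{3/2})$.

Reversal preserves $\omega^c(\tau)$, so $I-\hat I=O(\eps)$. The martingale in $\log D$, stopped when $|\omega|$ exceeds $2M+2$, has quadratic variation bounded by a constant times $\ell^2\tau$. Hence $D$ and $\hat D$ are $O(1)$. Subtracting the estimates for $\omega$ and $\hat\omega$ and applying H\"older's inequality gives
\begin{align*}
D-\hat D&=p\cdot(I-\hat I)+O(\ell^6\eps\tau^{1/2}),\\
D\,p(y,z^\omega(\tau))-\hat D\,p(y,z^{\hat\omega}(\tau))&=\bigl(p\cdot(I-\hat I)\bigr)p+O(\ell^7\eps\tau^{1/2}).
\end{align*}
Also $\hat D=1+o(1)$ and $\hat D\,p(y,z^{\hat\omega}(\tau))=p+o(1)$. Now $\ell^7\tau^{1/2}\to0$, and $p$ has finite second moments under $\pi$. Integrating against $\pi$, we obtain, in probability,
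\begin{align*}
A_0-\hat A_0&=\pi(p)\cdot(I-\hat I)+o(\eps),&\hat A_0&=1+o(1),\\
A_1-\hat A_1&=\pi(pp^{\mathsf T})(I-\hat I)+o(\eps),&\hat A_1&=\pi(p)+o(1).
\end{align*}
Substitution in (\ref{exact}) proves (\ref{claim}).

\emph{The limit.} Under $P\otimes Q'$, the matrix $C$ is independent of $I-\hat I$. If $\eps^{-1}(I-\hat I)$ converges in law to $\zeta$, then (\ref{claim}) gives $C\zeta=0$ almost surely, with $\zeta$ independent of $C$. Let $W$ be a Brownian motion on $[0,1]$ with covariance $\Sigma$.

In case (1), let the distinguished jump have size $\Delta$ and occur at time $\tau U$. The rest of the path tends to zero uniformly in probability. Reversal exchanges the Brownian increments before and after the jump, so
\[
\zeta_j=\bigl(1-e^{-\alpha_j(\Delta)}\bigr)\bigl(\Gamma\alpha_j^\vee,\,2W(U)-W(1)\bigr),
\]
where $W$, $U$ and $\Delta$ are independent. The vector $2W(U)-W(1)$ is Gaussian with covariance $\Sigma$, and the vectors $\Gamma\alpha_j^\vee$ form a basis. Hence $C\operatorname{diag}(1-e^{-\alpha_j(\Delta)})=0$ almost surely. As $\alpha_i(\Delta)\ne0$, we get $C_{ii}=0$.

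In case (2), expanding the exponential gives
\[
I_j=(\Gamma\alpha_j^\vee,\omega^c(\tau))-\int_0^\tau\alpha_j(\omega^c)\,(\Gamma\alpha_j^\vee,d\omega^c)+O(\tau^{3/2}).
\]
Reversal turns an It\^o integral $\int(e,\omega^c)(e',d\omega^c)$ into $\int(e',\omega^c)(e,d\omega^c)$, as one sees from Riemann sums. Thus $\zeta_j=-\mathcal A(\alpha_j\wedge\Gamma\alpha_j^\vee)$, where
\[
\mathcal A(e\wedge e')=\int_0^1(e,W)(e',dW)-\int_0^1(e',W)(e,dW).
\]
The linear map $\mathcal A$ from $\bigwedge^2V$ to $L^2$ is injective. Indeed, in a basis where $W$ has independent standard coordinates, the L\'evy areas of distinct pairs are orthogonal and nonzero. This proves (2).
\end{proof}

\section{The small-time limit}\label{s:small}

\begin{prop}\label{heights}
Let $X(t)=B(t)+\nu t$, where $B$ is a standard Brownian motion in $V$. If $\T X$ is Markov, then every positive root has integer height.
\end{prop}

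\begin{proof}
The maps $\G_j$ in (\ref{G}) are smooth on $C([0,T],V)$ for each $T$. They fix $0$ and commute with dilations of time. The derivative at $0$ of $\G=\G_q\circ\cdots\circ\G_1$ is $\L=\L_q\cdots\L_1$, where
\[
\L_j\psi(t)=\psi(t)-a_j^\vee\int_0^1m_ju^{m_j-1}a_j(\psi(tu))\,du .
\]

\emph{The spectral density.} The process $e^{-u/2}B(e^u)$, $u\in\R$, is stationary, with spectral density $(2\pi)^{-1}(k^2+\frac14)^{-1}\mathrm{Id}$. In this time scale, $\L_j$ is a linear filter with transfer matrix
\[
\mathrm{Id}-\frac{m_j}{m_j+\frac12+ik}\,a_j^\vee\otimes a_j .
\]
Since $a_j(a_j^\vee)=2$, its determinant is $(\frac12+ik-m_j)/(\frac12+ik+m_j)$. So the stationary Gaussian process $N(u)=e^{-u/2}\L B(e^u)$ has a spectral density matrix $\mathsf S(k)$ with
\begin{equation}\label{det}
\det\bigl(2\pi\mathsf S(k)\bigr)=\frac1{(k^2+\frac14)^r}\prod_{j=1}^q\frac{k^2+(m_j-\frac12)^2}{k^2+(m_j+\frac12)^2}.
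\end{equation}
In particular, $\mathsf S(k)$ is positive definite for $k\ne0$, so the finite-dimensional distributions of $N$ are nondegenerate.

\emph{The limit is Markov.} By (\ref{apriori}) and Brownian scaling, the Markov process $\eps^{-1}(\T X-\T0)(\eps^2\,\cdot)$ has the law of
\[
Y^\eps=\eps^{-1}\G(\eps B+\eps^2\nu\,\cdot\,).
\]
Weak limits need not preserve the Markov property, so we check convergence in total variation, by the stratification method \cite{dls}. Fix $0<t_1<\cdots<t_n$, and put $\Xi^\eps=(Y^\eps(t_l))_{l\le n}$ and $\Xi=(\L B(t_l))_{l\le n}$. By Gaussian regression, $B=B'+\varphi\,\Xi$ on $[0,t_n]$, where $B'$ is independent of $\Xi$ and $\varphi$ is a linear map from $V^n$ to continuous paths.

Given $B'$, we have $\Xi^\eps=H_\eps(\Xi)$, where $H_\eps$ tends to the identity in $C^1$ on bounded sets. On any fixed ball, $H_\eps$ is therefore a diffeomorphism for small $\eps$. Since $\Xi$ has a continuous density, a change of variables and Scheff\'e's lemma show that the conditional law of $\Xi^\eps$ tends to the law of $\Xi$ in total variation. The same then holds unconditionally.

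Let $f$ be a Borel function with $|f|\le1$. The Markov property of $Y^\eps$ gives $|f_\eps|\le1$ such that $f_\eps(\Xi^\eps_{n-1})$ is the conditional mean of $f(\Xi_n^\eps)$ given $\Xi^\eps_1,\ldots,\Xi^\eps_{n-1}$. By convergence in total variation,
\[
\sup_{|h|\le1}\bigl|E\bigl[(f(\Xi_n)-f_\eps(\Xi_{n-1}))\,h(\Xi_1,\ldots,\Xi_{n-1})\bigr]\bigr|\longrightarrow0 .
\]
Thus $E[f(\Xi_n)\mid\Xi_1,\ldots,\Xi_{n-1}]$ is an $L^1$ limit of functions of $\Xi_{n-1}$, and is itself such a function. Hence $N$ is Markov.

\emph{Integrality.} We use Doob's description of stationary Gaussian Markov processes \cite{doob}. Let $\mathsf R(u)=E[N(u)N(0)^{\mathsf T}]$. By the Markov property, $\mathsf R(u)\mathsf R(0)^{-1}$, $u\ge0$, is a continuous semigroup $e^{-u\mathsf K}$. It tends to zero at infinity, because $N$ has a spectral density. Fourier inversion gives
\[
2\pi\mathsf S(k)=(\mathsf K+ik)^{-1}\bigl(\mathsf K\mathsf R(0)+\mathsf R(0)\mathsf K^{\mathsf T}\bigr)(\mathsf K^{\mathsf T}-ik)^{-1}.
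\]
So $1/\det\mathsf S(k)$ is a polynomial in $k$, and every factor in the numerator of (\ref{det}) must cancel. For each $j$, either $|m_j-\frac12|=\frac12$, or $|m_j-\frac12|=m_l+\frac12$ for some $l$. As all heights are positive, this says that $m_j=1$ or that $m_j-1$ is again the height of a positive root. There can therefore be no smallest noninteger height.
\end{proof}

\begin{rem}
For crystallographic $R$, the heights form $r$ strings $1,2,\ldots,e_i$, where $e_1,\ldots,e_r$ are the exponents \cite{kostant}. The right-hand side of (\ref{det}) then telescopes to $\prod_i(k^2+(e_i+\frac12)^2)^{-1}$, in agreement with Theorem~\ref{known}(2). For $I_2(5)$ the heights are $1,1,1+\phi,1+\phi,2\phi$, where $\phi$ is the golden ratio, and only the first two factors cancel.
\end{rem}

\section{Proof of Theorem \ref{main}}

If (1) and (2) hold, then $\T X$ is Markov by Theorem~\ref{known}(2). The value of $\sigma$ is immaterial, since a linear change of time in $X$ changes $\T X$ only by the same change of time and a constant vector.

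Conversely, suppose that $Y=\T X$ is Markov. By Corollary~\ref{invertible}, $\Sigma$ is invertible.

We first show that $X$ has no jumps. Let $X^M$ be obtained from $X$ by deleting the jumps of norm greater than $M$. On $[0,T]$, it has the law of $X$ conditioned to have no such jump. As $X$ and $Y$ have the same jumps, for each $t<T$ the conditioning event is the intersection of an event in $\Y_t$ and an event in $\sigma\{Y(u),u\ge t\}$. Conditioning on such an intersection preserves conditional independence given $Y(t)$. Since $T$ is arbitrary, $\T X^M$ is Markov. Moreover, $X^M$ is nondegenerate because $\Sigma$ is invertible.

If $\Pi\ne0$, we may therefore replace $X$ by $X^M$, with $M$ large, and assume that the jumps are bounded and $\Pi\ne0$. Choose $i$ with $\Pi\{\alpha_i\ne0\}>0$, and define $\lambda$ by $(\lambda,\alpha_j^\vee)=\delta_{ij}$. By Proposition~\ref{cov}(1), for every $s>0$ the variable $(\lambda,b(s))=p_i(s)$ equals its conditional mean given $\Y_s$. By (\ref{filter}) it is a function of $Y(s)$, contrary to Proposition~\ref{hidden}. Hence $\Pi=0$.

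Next, suppose that one of the bivectors $\alpha_j\wedge\Gamma\alpha_j^\vee$ is nonzero. Choose a linear form $\mu$ on $\bigwedge^2V$ which does not vanish on it, and define $\lambda\ne0$ by
\[
(\lambda,\alpha_j^\vee)=\mu(\alpha_j\wedge\Gamma\alpha_j^\vee),\qquad1\le j\le r .
\]
By Proposition~\ref{cov}(2), the conditional variance of $(\lambda,b(s))$ given $\Y_s$ vanishes for every $s>0$. Together with (\ref{filter}), this again contradicts Proposition~\ref{hidden}. So every simple root is an eigenvector of the symmetric operator $\Gamma$. Two eigenvectors which are not orthogonal have the same eigenvalue. Since $R$ is irreducible, $\Gamma$ is a scalar. This proves (1).

Finally, change time so that $\sigma=1$, and apply Proposition~\ref{heights}. For $i\ne j$, the positive root $s_i\alpha_j=\alpha_j-\alpha_j(\alpha_i^\vee)\alpha_i$ has height $1-\alpha_j(\alpha_i^\vee)$. Hence $\alpha_j(\alpha_i^\vee)$ is an integer, which proves (2). \qed

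\begin{thebibliography}{99}

\bibitem{avm} M. Adler and P. van Moerbeke (1982). Kowalewski's asymptotic method, Kac--Moody Lie algebras and regularization. \emph{Comm. Math. Phys.} \textbf{83} 83--106.

\bibitem{boc} F. Baudoin and N. O'Connell (2011). Exponential functionals of Brownian motion and class-one Whittaker functions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{47} 1096--1120.

\bibitem{bbo} P. Biane, P. Bougerol and N. O'Connell (2005). Littelmann paths and Brownian paths. \emph{Duke Math. J.} \textbf{130} 127--167.

\bibitem{bbo09} P. Biane, P. Bougerol and N. O'Connell (2009). Continuous crystal and Duistermaat--Heckman measure for Coxeter groups. \emph{Adv. Math.} \textbf{221} 1522--1583.

\bibitem{bj} P. Bougerol and T. Jeulin (2002). Paths in Weyl chambers and random matrices. \emph{Probab. Theory Related Fields} \textbf{124} 517--543.

\bibitem{ch} R. Chhaibi (2013). \emph{Littelmann path model for geometric crystals, Whittaker functions on Lie groups and Brownian motion}. Ph.D. thesis, Universit\'e Paris VI. arXiv:1302.0902.

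\bibitem{clark} J. M. C. Clark (1991). A local characterization of reciprocal diffusions. In \emph{Applied Stochastic Analysis} 45--59. Gordon and Breach.

\bibitem{dls} Yu. A. Davydov, M. A. Lifshits and N. V. Smorodina (1998). \emph{Local Properties of Distributions of Stochastic Functionals}. Amer. Math. Soc.

\bibitem{doob} J. L. Doob (1944). The elementary Gaussian processes. \emph{Ann. Math. Statist.} \textbf{15} 229--282.

\bibitem{herent} C. Herent (2024). A discrete-time Matsumoto--Yor theorem. Preprint.

\bibitem{hum} J. E. Humphreys (1990). \emph{Reflection Groups and Coxeter Groups}. Cambridge Univ. Press.

\bibitem{ks} G. Kallianpur and C. Striebel (1968). Estimation of stochastic systems: Arbitrary system process with additive white noise observation errors. \emph{Ann. Math. Statist.} \textbf{39} 785--801.

\bibitem{kostant} B. Kostant (1959). The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group. \emph{Amer. J. Math.} \textbf{81} 973--1032.

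\bibitem{lp} G. Last and M. Penrose (2017). \emph{Lectures on the Poisson Process}. Cambridge Univ. Press.

\bibitem{my} H. Matsumoto and M. Yor (2000). An analogue of Pitman's $2M-X$ theorem for exponential Wiener functionals, Part I: A time-inversion approach. \emph{Nagoya Math. J.} \textbf{159} 125--166.

\bibitem{oc} N. O'Connell (2012). Directed polymers and the quantum Toda lattice. \emph{Ann. Probab.} \textbf{40} 437--458.

\bibitem{oy1} N. O'Connell and M. Yor (2001). Brownian analogues of Burke's theorem. \emph{Stochastic Process. Appl.} \textbf{96} 285--304.

\bibitem{oy2} N. O'Connell and M. Yor (2002). A representation for non-colliding random walks. \emph{Electron. Commun. Probab.} \textbf{7} 1--12.

\bibitem{pitman} J. W. Pitman (1975). One-dimensional Brownian motion and the three-dimensional Bessel process. \emph{Adv. in Appl. Probab.} \textbf{7} 511--526.

\bibitem{rogers} L. C. G. Rogers (1981). Characterizing all diffusions with the $2M-X$ property. \emph{Ann. Probab.} \textbf{9} 561--572.

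\bibitem{rp} L. C. G. Rogers and J. W. Pitman (1981). Markov functions. \emph{Ann. Probab.} \textbf{9} 573--582.

\bibitem{sato} K. Sato (1999). \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge Univ. Press.

\end{thebibliography}

\end{document}
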